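\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Hu--Meyer formula and canonical representation\\
for exchangeable processes on the unit cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

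\begin{document}
\maketitle

\begin{abstract}
We determine all the processes on $[0,1]^d$ with jointly exchangeable
increments, for every $d$ and with no assumption on the moments or the
paths. They are the series, with square summable coefficients, of products
of centered uniform points and multiple Wiener--It\^o integrals, placed on
the diagonals of the cube. For $d=1$ this is Kallenberg's canonical
representation. The continuous case solves the problem, left open by
Kallenberg, of the jointly exchangeable random sheets on $[0,1]^d$. The
proof rests on a Hu--Meyer formula for arbitrary exchangeable processes. As
consequences, we describe the limits of the partial sums of randomly
permuted arrays, and the ergodic probability preserving actions of the
automorphism group of the Lebesgue measure on $[0,1]$.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,\ t\in[0,1]\}$ be a process with exchangeable increments,
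continuous in probability and with $X_0=0$. Kallenberg \cite{K73} proved that
\begin{equation}\label{one}
X_t=a\,t+b\,\beta(t)+\sum_{v\ge1}c_v\bigl(\one_{\{\tau_v\le t\}}-t\bigr),
\end{equation}
where $\beta$ is a Brownian bridge, the $\tau_v$ are uniform on $[0,1]$, all
these are independent of each other and of the coefficients, and
$\sum c_v^2<\infty$. This formula describes the limits of sampling without
replacement (see also Hagberg \cite{Hag}) in the same way as the
L\'evy--It\^o formula describes the limits of random walks.

A process with $d$ parameters is \emph{jointly exchangeable} if the law of
its rectangular increments is preserved when one and the same permutation of
intervals is applied to all the axes. It is \emph{separately exchangeable}
if the axes may be permuted independently, which is a much stronger
requirement. Aldous \cite{Ald} raised the question of representing such
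processes for $d=2$. Kallenberg treated the positive random measures in two
dimensions \cite{K90}, and the random sheets, that is, the processes with
continuous paths, first for $d=2$ \cite{K88} and then for all $d$
\cite{K95}. His theorems cover the separately exchangeable sheets on
$\R_+^d$ and on $[0,1]^d$, and the jointly exchangeable sheets on $\R_+^d$.
The jointly exchangeable sheets on $[0,1]^d$ were left open; see
\cite{K05}, Chapter 8, and the survey \cite{K08}. Nor, to our knowledge, is
any representation on the cube available for $d\ge2$ when the process is
neither continuous nor a positive measure. The difficulty of the cube is
that the usual arguments condition on an infinite unused part of the
half-line. An exchangeable process on the cube need not have an
exchangeable extension to $\R_+^d$, as the Brownian bridge already shows.

The product measure $\phi^{\otimes d}$ of a L\'evy process is a basic
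example of a jointly exchangeable process, and its structure is well
understood. Rota and Wallstrom \cite{RW} split it over the diagonal sets,
which are indexed by the partitions of $\{1,\dots,d\}$. Farr\'e, Jolis and
Utzet \cite{FJU} identified the pieces as multiple It\^o integrals with
respect to the variations of the process, thus extending the formula of Hu
and Meyer \cite{HM}. Two features of their work are essential here. First,
the integral is controlled by a single measure $\Lambda_d$, the sum of the
Lebesgue measures of all the diagonals. Second, coincidences of three or
more coordinates are produced only by jumps.

We show that both features are consequences of exchangeability alone, and we
use them to extend (\ref{one}) to every dimension. The result
(Theorem \ref{main}) is that a process on the cube is jointly exchangeable
if and only if, in law,
\[
X(f)=\sum_{\sigma,J,\gamma}c_{\sigma,J,\gamma}\,I_\gamma(f_{\sigma,J}),
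\qquad \sum c_{\sigma,J,\gamma}^2<\infty .
\]
Here $f_{\sigma,J}$ is a marginal of the restriction of $f$ to the diagonal
$\sigma$, and $I_\gamma$ is a product of centered point masses
$\delta_{\tau_v}-dt$ and a multiple Wiener--It\^o integral with respect to
pinned Brownian sheets. The jumps of $X$ are removed by restricting
$\delta_{\tau_v}\otimes X$ to a diagonal. What is left has no coincidences
of order three, and this is exactly the estimate needed to pass from
invariance under permutations to invariance under rotations. We also
determine when two families of coefficients give the same law.

Several other ideas are borrowed. The passage to rotations is a Lindeberg
replacement, a method used for exchangeable variables by Chatterjee
\cite{Cha}; a related invariance principle is in \cite{FKMW}. The structure
of rotatable functionals is due to Kallenberg \cite{K95}. We include a short
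proof of the form that we need, which allows countably many functionals of
unbounded orders. The discussion of uniqueness follows the treatment of
factors of Gaussian systems by Lema\'nczyk, Parreau and Thouvenot
\cite{LPT}.

Section \ref{s2} fixes the notation. In Section \ref{s3} we prove the
Hu--Meyer formula for exchangeable processes. Section \ref{s4} deals with
the jumps, and Section \ref{s5} with the processes that have none. The
representation and its uniqueness are proved in Section \ref{s6}.
Section \ref{s7} contains the applications to random sheets, to permuted
arrays and to group actions. Two combinatorial lemmas are proved in the
Appendix.

\section{Preliminaries}\label{s2}

\subsection{Partitions and diagonal sets}

Put $\I=[0,1)$, with Lebesgue measure $\lambda$. A \emph{cell} of level $l$
is an interval $[j2^{-l},(j+1)2^{-l})\subset\I$, and $I_l(t)$ is the one
that contains $t$. A \emph{box} is a product of cells of the same level, and
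a \emph{step function} is a linear combination of indicators of boxes. We
identify a set with its indicator. Let $G_l$ be the group that permutes the
cells of level $l$ by translations, and let $G=\bigcup_lG_l$. This countable
group acts on $\I^n$ by $gx=(gx_1,\dots,gx_n)$, and on functions by
$(gf)(x)=f(g^{-1}x)$. The letter $K$ denotes a constant that may change
from line to line.

We follow the notation of \cite{FJU}. The partitions of $\{1,\dots,n\}$ form
the lattice $\Pi_n$, where $\sigma\le\pi$ means that $\sigma$ is finer than
$\pi$, and $\widehat0$ is the partition into singletons. The \emph{diagonal
set} $\I^n_\sigma$ consists of the points such that $x_i=x_j$ exactly when
$i$ and $j$ lie in the same block of $\sigma$. Order the blocks by their
minima, and let $q_\sigma:\I^{\#\sigma}\to\I^n$ copy the $j$th coordinate to
all the places of the $j$th block. The image $\lambda_\sigma$ of the Lebesgue
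measure under $q_\sigma$ is concentrated on $\I^n_\sigma$. We write
\[
\Lambda_n=\sum_{\sigma\in\Pi_n}\lambda_\sigma .
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{inv}
A $G$-invariant linear functional $m$ on the step functions of $\I^n$ has a
unique expression $m=\sum_{\pi\in\Pi_n}c_\pi\lambda_\pi$. Each $c_\pi$ is a
fixed linear combination of the values of $m$ on finitely many boxes.
\end{lemma}

\begin{lemma}\label{hyp}
Let $x$ be a linear functional on the step functions of $\I^d$, let $B$ be a
box of level $k$, and let $p\ge2$. If $g$ is uniform on $G_l$, $l\ge k$, then
$F=x(gB)$ satisfies
\[
\E|F|^p\le K(\E F^2)^{p/2}
\quad\text{and}\quad
\P\bigl(|F|^p\ge\tfrac12\E|F|^p\bigr)\ge1/K,
\]
where $K$ depends only on $d$, $k$ and $p$.
\end{lemma}

\subsection{Exchangeable processes}

A \emph{process of dimension $d$} is a linear map $f\mapsto X(f)$ from the
step functions of $\I^d$ to real random variables. This is the same as a
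random field $X_t=X(\prod_i[0,t_i))$, indexed by the dyadic points of the
cube, that vanishes when some $t_i$ is zero. A process of dimension $0$ is a
random variable. A countable family of processes $(X_j)$ is
\emph{exchangeable} if $(X_j(gf))_{j,f}$ has the same law for all $g\in G$.
From now on the word ``jointly'' is omitted.

A \emph{system} is a standard probability space $(\Omega,\P)$ with a measure
preserving action of $G$. A process on it is \emph{equivariant} if
$X(gf)(g\omega)=X(f)(\omega)$ a.s. A \emph{point} is an $\I$-valued random
variable with $\tau(g\omega)=g\tau(\omega)$ a.s. Every exchangeable family is
equivariant on its canonical space, and its law is a mixture of ergodic
ones. In an ergodic system two points are either a.s.\ equal or a.s.\
different. By Lemma \ref{inv}, different points are independent and uniform.

Denote by $M_l$ the operator that averages a function over $G_l$. On the
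$L^2$ space of a $\sigma$-finite invariant measure, the $M_l$ are decreasing
orthogonal projections. They converge strongly to the projection $M_\infty$
on the invariant functions.

\subsection{The basic noise}\label{noise}

Let $H$ be the space of functions in $L^2(\lambda)$ with mean zero. For
$f\in L^2(\lambda^{\otimes n})$, let $\overline f$ be its projection on
$H^{\otimes n}$. A \emph{frame} is a finite orthonormal sequence in $H$.

The \emph{basic noise} consists of uniform variables $\tau_v$, $v\ge1$, and
isonormal Gaussian processes $W_{k,j}$ on $H^{\otimes k}$, $k,j\ge1$, all
independent. With the natural action of $G$ it is a system. The process
$f\mapsto W_{k,j}(\overline f)$ is a Brownian bridge for $k=1$, and a Brownian
sheet pinned on the whole boundary of the cube in general.

A \emph{diagram} of order $n$ is a partition of $\{1,\dots,n\}$ into ordered
lists, each with a label. The label of a list of length $k$ is one of the
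$W_{k,j}$. For $k=1$ it may instead be one of the $\tau_v$, but no $\tau_v$
may be used twice. Let $\cD_n$ be the set of these diagrams. For
$\gamma\in\cD_n$ define
\[
I_\gamma(h_1\otimes\dots\otimes h_n)=
\prod_{(i)\text{ labeled }\tau_v}\overline h_i(\tau_v)\ \
{:}\!\prod_{(i_1,\dots,i_k)\text{ labeled }W_{k,j}}\!
W_{k,j}(\overline h_{i_1}\otimes\dots\otimes\overline h_{i_k}){:}\,,
\]
where the colons denote the Wick product. The empty diagram gives the
constant $1$. By the Wiener--It\^o isometry and independence, $I_\gamma$
extends to a bounded equivariant map on $L^2(\lambda^{\otimes n})$. By the
Hoeffding and Wiener chaos decompositions, the variables $I_\gamma(f)$ of all
orders span the $L^2$ space of the noise.

For $n\ge1$ we have $M_\infty I_\gamma(f)=I_\gamma(M_\infty f)=0$, because
$M_\infty f$ is constant by Lemma \ref{inv}. Hence the basic noise is ergodic.

\section{The Hu--Meyer formula for exchangeable processes}\label{s3}

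In Sections \ref{s3}--\ref{s5} we start from an ergodic system, and $\cA_d$
is the space of its equivariant processes of dimension $d$. If $X\in\cA_d$
and $Y\in\cA_n$, then $(X\otimes Y)(f\otimes f')=X(f)Y(f')$ defines an
element of $\cA_{d+n}$. If $\tau$ is a point, then $\delta_\tau\in\cA_1$.

\subsection{Extension to a random measure}

\begin{proposition}\label{mom}
Let $X\in\cA_d$. Then $X(f)$ has moments of all orders, and for every even $p$,
\begin{equation}\label{bound}
\E[X(f)^p]\le K\int|f|^p\,d\Lambda_d ,
\end{equation}
with $K$ independent of the step function $f$.
\end{proposition}

\begin{proof}
Let $B$ be a box and $\xi=|X(B)|^p$. Applying Lemma \ref{hyp} for each
$\omega$ gives, for large $l$,
\[
\P(M_l\xi>2t)\le K\,\P(\xi>t).
\]
Choose $t$ so that the right-hand side is less than $1/2$. By ergodicity,
$M_l(\xi\wedge s)\to\E[\xi\wedge s]$ in probability. Thus
$\E[\xi\wedge s]\le2t$ for all $s$, and $\xi$ is integrable.

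Now Lemma \ref{inv} applies to the expectation of $X^{\otimes p}$, so
\[
\E[X(f)^p]=\sum_{\pi\in\Pi_{pd}}c_\pi\int f^{\otimes p}\,d\lambda_\pi .
\]
The marginal of $\lambda_\pi$ on each of the $p$ groups of $d$ coordinates is
one of the $\lambda_\sigma$. H\"older's inequality gives (\ref{bound}).
\end{proof}

Consequently $X$ extends to $L^2(\Lambda_d)$, and bounded pointwise
convergence of $f$ implies convergence of $X(f)$ in every $L^p(\Omega)$,
$p<\infty$. The expectation $f\mapsto\E X(f)$ is a signed measure
$\sum c_\pi\lambda_\pi$, which we call the \emph{mean measure} of $X$. We shall
use two simple rules.

\begin{enumerate}
\item[(R1)] If $X_m\in\cA_d$ and $X_m(B)\to X(B)$ in $L^2(\Omega)$ for every
box, then $X_m(f)\to X(f)$ in $L^2(\Omega)$ for all $f\in L^2(\Lambda_d)$.
Indeed, by Lemma \ref{inv} the coefficients of the mean measure of
$(X_m-X)^{\otimes2}$ tend to zero.
\item[(R2)] Let $X'(f)=X(w\cdot f\circ q)$, where $w$ is the indicator of a
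union of diagonal sets and $q$ is a projection on some coordinates. Then, for
every equivariant $Y$ and bounded Borel $F$,
\[
(Y\otimes X')(F)=(Y\otimes X)\bigl(w(x)F(y,qx)\bigr).
\]
This is clear for product functions, and it follows in general by a monotone
class argument.
\end{enumerate}

\subsection{The It\^o components}

We call $X\in\cA_n$ an \emph{It\^o process} if $X(f)=0$ whenever $f$ vanishes
on $\I^n_{\widehat0}$. By (\ref{bound}), this means that $X$ is continuous for
the norm of $L^2(\lambda^{\otimes n})$. In that case the marginals of $X$ and
the process $\overline X(f)=X(\overline f)$ are It\^o processes too. Let
$\cH_n$ be the space of It\^o processes of dimension $n$ with $X=\overline X$.

For $f\in L^2(\Lambda_d)$, $\sigma\in\Pi_d$ and
$J\subset\{1,\dots,\#\sigma\}$, let $f_{\sigma,J}$ be the function of $\#J$
variables obtained by integrating $f\circ q_\sigma$ over the coordinates
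outside $J$. For example, if $\sigma=\{\{1,3\},\{2\}\}$ and $J=\{1\}$, then
$f_{\sigma,J}(s)=\int f(s,t,s)\,dt$.

\begin{theorem}\label{hm}
For $X\in\cA_d$ there are It\^o processes $X^\sigma\in\cA_{\#\sigma}$ and
processes $X^{\sigma,J}\in\cH_{\#J}$ such that, for all $f\in L^2(\Lambda_d)$,
\begin{equation}\label{hmf}
X(f)=\sum_{\sigma\in\Pi_d}X^\sigma(f\circ q_\sigma)
=\sum_{\sigma\in\Pi_d}\sum_JX^{\sigma,J}(f_{\sigma,J}).
\end{equation}
\end{theorem}

\begin{proof}
Put $X^\sigma(h)=X(\one_{\I^d_\sigma}\cdot h\circ q_\sigma^{-1})$. The
restriction of $\Lambda_d$ to $\I^d_\sigma$ is $\lambda_\sigma$, so
(\ref{bound}) shows that $X^\sigma$ is an It\^o process. The first equality
holds because the diagonal sets partition the cube. Next put
$X^{\sigma,J}(h)=X^\sigma(\overline h\otimes1)$, with $\overline h$ placed in
the coordinates $J$. The second equality is the Hoeffding decomposition of
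$f\circ q_\sigma$.
\end{proof}

In the formula of \cite{FJU}, the role of $X^\sigma$ is played by the multiple
It\^o integral with respect to the variations whose orders are the sizes of
the blocks of $\sigma$.

For It\^o processes $X,Y$ of dimension $n$, define their mean covariation
\[
\langle X,Y\rangle=\E\bigl[(X\otimes Y)\{(x,x):x\in\I^n\}\bigr]
=\lim_l\sum_{B\text{ of level }l}\E[X(B)Y(B)].
\]
This form is positive semidefinite. For $p$ in the symmetric group
$\mathfrak S_n$, let $pf$ be the function with permuted variables, and put
$Y^p(f)=Y(pf)$.

\begin{proposition}\label{hil}
For an It\^o process $X$ we have
$\langle X-\overline X,X-\overline X\rangle=0$. For $X\in\cH_n$ and
$Y\in\cH_m$, the expectation $\E[X(f)Y(f')]$ vanishes if $n\ne m$, and for
$n=m$,
\begin{equation}\label{cov}
\E[X(f)Y(f')]=\sum_{p\in\mathfrak S_n}\langle X,Y^p\rangle
\int (p\overline f)\,\overline{f'}\,d\lambda^{\otimes n}.
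\end{equation}
In particular, $\E[X(f)^2]\le n!\,\langle X,X\rangle\|f\|_2^2$, and
$\langle X,Y\rangle=\E[X(e)Y(e)]$ when $e=e_1\otimes\dots\otimes e_n$ for a
frame $(e_i)$. The space $\cH_n$ is a Hilbert space.
\end{proposition}

\begin{proof}
The process $X-\overline X$ is a linear combination of processes of the form
$\lambda\otimes X'$, up to the order of the coordinates. For these the sum
that defines the covariation is $O(2^{-l})$.

The mean measure of $X\otimes Y$ vanishes where two coordinates of the same
factor coincide. So only the partial matchings between the two groups of
coordinates occur in it. If a coordinate is unmatched in $\pi$, then
$\overline f\otimes\overline{f'}$ has integral zero for $\lambda_\pi$. The
perfect matchings remain, and their coefficients are the
$\langle X,Y^p\rangle$. This gives (\ref{cov}), and its two consequences
follow because $\langle X^p,X^p\rangle=\langle X,X\rangle$. They show that the
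norm of $\cH_n$ is equivalent to the norm of operators from $H^{\otimes n}$
to $L^2(\Omega)$. Hence $\cH_n$ is complete.
\end{proof}

\section{The jumps}\label{s4}

Let $X\in\cA_d$, let $i\le d$, and let $C$ be a box of $\I^{d-1}$. The
\emph{section} $t\mapsto X([0,t)\times C)$, with the interval in the $i$th
place, is continuous in $L^2(\Omega)$ by (\ref{bound}). Its increments are
exchangeable within each cell of the level of $C$. By \cite{K73} it has a
version with one-sided limits everywhere, and a.s.\ it does not jump at a
dyadic point. Its jump at a nondyadic $t$ is
\[
\Delta_C(t)=\lim_lX(I_l(t)\times C).
\]
The \emph{jump times} of $X$ are those of its countably many sections.

\subsection{Enumeration of the jump times}

\begin{lemma}\label{enum}
Given countably many equivariant processes, there is an ergodic extension of
the system with different points $\tau_v$, $v\in V\subset\{1,2,\dots\}$,
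which a.s.\ enumerate all their jump times.
\end{lemma}

\begin{proof}
Let $T(\omega)$ be the set of jump times, and define a $\sigma$-finite
$G$-invariant measure on $\Omega\times\I$ by
\[
Q(F)=\E\sum_{t\in T(\omega)}F(\omega,t).
\]
We first construct an invariant function $s\in L^2(Q)$ that is positive a.e.

Fix a section. The sum of $\E[X(I\times C)^4]$ over the cells $I$ of level
$l$ is at most the total variation of the mean measure of $X^{\otimes4}$. By
Fatou's lemma, $\Delta_C\in L^4(Q)$. The jump is additive in $C$, and
$\Delta_C(g\omega,gt)=\Delta_{g^{-1}C}(\omega,t)$. So Lemma \ref{hyp} gives
the pointwise inequality
\[
M_l(\Delta_C^4)\le K\,(M_l\Delta_C^2)^2 .
\]
Put $s_C=M_\infty\Delta_C^2\in L^2(Q)$. The set $\{s_C=0\}$ is invariant, and
therefore
\[
\int_{\{s_C=0\}}\Delta_C^4\,dQ\le K\int_{\{s_C=0\}}(M_l\Delta_C^2)^2\,dQ
\longrightarrow0 .
\]
Thus $s_C>0$ a.e.\ on $\{\Delta_C\ne0\}$. Let $s$ be a sum of these functions
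over all sections, with sufficiently small positive weights.

Since $\sum_{t\in T}s(\omega,t)^2<\infty$ a.s., the set $T$ can be listed in
decreasing order of $s$, and each tie involves finitely many times. Break the
ties uniformly at random. The cardinality of $T$ is constant by ergodicity,
and the joint law of $\omega$ and the list is $G$-invariant. Almost every
ergodic component of this law has first marginal $\P$ and gives the required
extension.
\end{proof}

\subsection{Removal of the jumps}

For a point $\tau$ and $X\in\cA_d$, restrict $\delta_\tau\otimes X$ to a
diagonal:
\begin{equation}\label{D}
D_{i,\tau}X(f)=(\delta_\tau\otimes X)\bigl(\one_{\{y=x_i\}}f(x)\bigr)
=\lim_lX\bigl(f\,\one_{\{x_i\in I_l(\tau)\}}\bigr).
\end{equation}
In the last expression $f$ is a step function. It shows that
$D_{i,\tau}X=\delta_\tau\otimes X'$, with $\delta_\tau$ in the $i$th place and
$X'(C)=\Delta_C(\tau)$. Thus $X$ does not jump at $\tau$ if and only if
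$D_{i,\tau}X=0$ for all $i$.

\begin{lemma}\label{proj}
\begin{enumerate}
\item[(i)] The operators $D_{i,\tau}$ are commuting idempotents, and
$D_{i,\tau}D_{i,\tau'}=0$ when $\tau\ne\tau'$. They preserve the It\^o
processes and are symmetric for $\langle\cdot,\cdot\rangle$.
\item[(ii)] The class of processes that do not jump at a given point is
closed under linear combinations, $L^2$ limits, marginals, tensor products
with $\lambda$, and the operations $X\mapsto X^\sigma$ and $D_{j,\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2),
\[
D_{i,\tau}D_{j,\tau'}X(f)=(\delta_\tau\otimes\delta_{\tau'}\otimes X)
\bigl(\one_{\{y=x_i,\,y'=x_j\}}f(x)\bigr),
\]
which does not depend on the order of the two operators. For $i=j$ it is the
limit of $X(f\one_{\{x_i\in I_l(\tau)\cap I_l(\tau')\}})$. This limit is
$D_{i,\tau}X(f)$ if $\tau=\tau'$, and zero otherwise.

Rule (R2) also gives $(D_{i,\tau}X)^\sigma=D_{j,\tau}(X^\sigma)$ when $i$ lies
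in the $j$th block of $\sigma$. In particular, It\^o processes are preserved.
Again by (R2), both $\langle D_{i,\tau}X,Y\rangle$ and
$\langle X,D_{i,\tau}Y\rangle$ equal the mass of
$\{(y,x,x'):x=x',\ y=x_i\}$ for the mean measure of
$\delta_\tau\otimes X\otimes Y$. This proves (i). Part (ii) follows from these
commutation relations, from (\ref{D}), and from (R1) applied to
$\delta_\tau\otimes X_m$.
\end{proof}

\begin{proposition}\label{remove}
Let $(X_j)$ be a countable equivariant family whose jump times are enumerated
by the different points $\tau_v$, $v\in V$. There is a countable family
$(Y_j)$ in $\bigcup_n\cH_n$, without jumps, such that every $X_j$ is
measurable with respect to $(\tau_v)$ and $(Y_j)$.
\end{proposition}

\begin{proof}
By Theorem \ref{hm}, it is enough to treat each
$X=X_j^{\sigma,J}\in\cH_n$. By Proposition \ref{hil}, $\cH_n$ is the quotient
of the space of It\^o processes by the null space of
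$\langle\cdot,\cdot\rangle$. So Lemma \ref{proj}(i) shows that
\[
P_{i,v}Z=\overline{D_{i,\tau_v}Z}
\]
defines commuting orthogonal projections of $\cH_n$, with $P_{i,v}P_{i,w}=0$
for $v\ne w$. Put $P_{i,0}=\mathrm{Id}-\sum_{v\in V}P_{i,v}$. Then
\begin{equation}\label{dec}
X=\sum_{\bv\in(V\cup\{0\})^n}X_\bv,\qquad
X_\bv=P_{1,v_1}\cdots P_{n,v_n}X,
\end{equation}
and the sum converges in $\cH_n$.

Let $Z\in\cH_n$ and write $D_{i,\tau_v}Z=\delta_{\tau_v}\otimes Z'$. Then $Z'$
is a marginal of an It\^o process. By (\ref{D}), it vanishes on the functions
that do not depend on one of the variables. Hence $Z'\in\cH_{n-1}$ and
$P_{i,v}Z=(\delta_{\tau_v}-\lambda)\otimes Z'$. Iterating, we obtain
\begin{equation}\label{term}
X_\bv=\bigotimes_{i:\,v_i\ne0}(\delta_{\tau_{v_i}}-\lambda)\otimes Y_\bv ,
\end{equation}
where $Y_\bv\in\cH_m$ occupies the $m$ places with $v_i=0$. For such a place
$i$ and $w\in V$ we have $P_{i,w}X_\bv=0$. The factors $\delta_\tau-\lambda$
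are never the zero measure, so $Y_\bv$ does not jump at $\tau_w$.

It remains to exclude other jumps. Apply Lemma \ref{enum} to $Y_\bv$, and
suppose that it provides a point $\tau'$ on a further ergodic extension. By
what we have just seen, $\tau'$ differs from all the $\tau_v$. Then $X_j$ does
not jump at $\tau'$. But $Y_\bv$ was obtained from $X_j$ by the operations in
Lemma \ref{proj}(ii), so it does not jump at $\tau'$ either. This
contradiction shows that $Y_\bv$ has no jumps. The proposition follows from
(\ref{dec}) and (\ref{term}).
\end{proof}

\section{Processes without jumps}\label{s5}

In this section $Y=(Y_j)$ is a countable family without jumps, with
$Y_j\in\cH_{d_j}$.

\subsection{Invariance under rotations}

As for the Brownian motion, the coincidences of order three do not contribute.

\begin{lemma}\label{three}
The mean measure of a finite tensor product of the $Y_j$ involves only
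partitions with blocks of one or two elements. Consequently, if $|h_i|\le1$
for all $i$, and $a$ of the functions $h_1,\dots,h_{d_j}$ vanish outside a
set $A$, then for $p<\infty$,
\begin{equation}\label{small}
\|Y_j(h_1\otimes\dots\otimes h_{d_j})\|_p\le K\lambda(A)^{a/2},
\end{equation}
where $K$ depends only on $Y_j$ and $p$.
\end{lemma}

\begin{proof}
Two coordinates of one factor cannot lie in the same block, since the factors
are It\^o processes. Take three coordinates in three different factors, and
restrict the mean measure to the set where they coincide. The mass of a box is
\[
\lim_l\E\Bigl[R\sum_{I\text{ of level }l}\xi_1(I)\xi_2(I)\xi_3(I)\Bigr].
\]
Here each $\xi_m(I)$ has the form $Y_j(B\cap\{x_i\in I\})$, and $R$ is the
contribution of the other factors. Put $S_m=(\sum_I\xi_m(I)^2)^{1/2}$. Then
$S_m^2$ is the value of $Y_j\otimes Y_j$ on an indicator, so $S_m$ is bounded
in every $L^p$, uniformly in $l$, by (\ref{bound}). The expression under the
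expectation is at most
\[
|R|\,S_2S_3\max_I|\xi_1(I)|
\]
in absolute value. The maximum is bounded by $S_1$, and it tends to zero a.s.\
because the sections are continuous. By uniform integrability the limit is
zero. The restricted measure vanishes on all boxes, and hence it is null.

For (\ref{small}), take $p$ even and expand the $p$th moment over partitions.
There are $ap$ coordinates confined to $A$, and they occupy at least $ap/2$
blocks.
\end{proof}

\begin{proposition}\label{rot}
For every orthogonal transformation $O$ of $H$, the family
$(Y_j\circ O^{\otimes d_j})$ has the same law as $Y$. Moreover, $Y$ is
independent of any countable family of points.
\end{proposition}

\begin{proof}
Fix $r$. For $u=(u_1,\dots,u_r)$, let $\bY(u)$ be the finite vector of all
$Y_j(u_{i_1}\otimes\dots\otimes u_{i_{d_j}})$ with $j\le r$. Let $\varphi$ be
bounded, with bounded derivatives up to order three. Let $\psi$ be a bounded
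function of finitely many points. We claim that
\begin{equation}\label{lind}
\E[\psi\,\varphi(\bY(u))]=\E[\psi\,\varphi(\bY(u'))]
\end{equation}
for any two frames $u,u'$ of length $r$. By continuity and the Gram--Schmidt
procedure, we may assume that they consist of step functions of some level $k$.

Put $\varepsilon=2^{-l}$. Divide $\I$ into sets $A_1,\dots,A_{1/\varepsilon}$,
each of which takes one cell of level $k+l$ from every cell of level $k$. We
replace $u$ by $u'$ on these sets, one at a time. At the step $A=A_m$, let
$u^0$ be equal to $u'$ on the earlier sets, to $0$ on $A$, and to $u$ on the
later sets. We must compare $u^0+h$ with $u^0+h'$, where $h=u\one_A$ and
$h'=u'\one_A$. Both $h$ and $h'$ have mean zero and Gram matrix
$\varepsilon\,\mathrm{Id}$.

By multilinearity,
\[
\bY(u^0+h)=\bY(u^0)+L_1(h)+L_2(h)+L_3(h),
\]
where $L_1$ is linear in $h$, $L_2$ is quadratic, and $L_3$ collects the terms
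of higher degree. By (\ref{small}), $\|L_a(h)\|_p=O(\varepsilon^{a/2})$ for
every $p$, uniformly in $m$.

Let $\psi^0$ be $\psi$ times the indicator that none of the points in $\psi$
lies in $A$. Then $\|\psi-\psi^0\|_{4/3}=O(\varepsilon^{3/4})$, and H\"older's
inequality gives
\[
\E\bigl[(\psi-\psi^0)\{\varphi(\bY(u^0+h))-\varphi(\bY(u^0))\}\bigr]
=O(\varepsilon^{5/4}).
\]
Taylor's formula, with the derivatives taken at $\bY(u^0)$, gives
\begin{align*}
&\E\bigl[\psi^0\{\varphi(\bY(u^0+h))-\varphi(\bY(u^0))\}\bigr]\\
&\qquad=\E[\psi^0\varphi'L_1(h)]
+\E\bigl[\psi^0\{\varphi'L_2(h)+\tfrac12\varphi''(L_1(h),L_1(h))\}\bigr]
+O(\varepsilon^{3/2}).
\end{align*}
The two expectations on the right are a linear form and a quadratic form in
the values of $h$ on the $2^k$ cells of $A$. The permutations of these cells
leave $u^0$ and $\psi^0$ unchanged, so both forms are invariant under them. An
invariant linear form depends only on the mean of $h$. An invariant quadratic
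form depends only on the mean and the Gram matrix. Both forms therefore take
the same values at $h$ and at $h'$. Each of the $1/\varepsilon$ steps thus
changes the expectation by $O(\varepsilon^{5/4})$, and letting
$\varepsilon\to0$ proves (\ref{lind}).

The case $\psi=1$ gives the first assertion. Next let $\tau$ be a finite
vector of different points. By (\ref{lind}) with $u'=gu$, the law of
$(\tau,Y)$ is invariant when $G$ acts on $Y$ alone. It is also invariant under
the simultaneous action, and hence when $G$ acts on $\tau$ alone. So the
conditional law of $\tau$ given $Y$ is a.s.\ invariant, and it gives no mass to
coincidences. By Lemma \ref{inv} it is the Lebesgue measure.
\end{proof}

\subsection{The Gaussian innovations}

The next statement is a form of Kallenberg's theorem on rotatable functionals
\cite{K95}. The first step of its proof is the usual conditional independence
argument for exchangeable arrays; see \cite{Ald,K05}.

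\begin{proposition}\label{gauss}
The family $Y$ has the law of an equivariant function of $(\alpha,(W_{k,j}))$,
where $\alpha$ is an independent uniform variable on which $G$ acts trivially.
\end{proposition}

\begin{proof}
Let $H'$ be a Hilbert space with orthonormal basis $(e'_i)_{i\ge1}$. By
Proposition \ref{rot} we can realize $Y$ as the restriction to $H$ of a
rotation invariant family on $H\oplus H'$. Insert vectors $e'_i$ in all but $n$
places of some $Y_j$, and order the $n$ free places in any way. This gives a
functional on $H^{\otimes n}$. Let $Z_n=(Z_{n,a})_a$ be the countable vector of
all these functionals. The group $\mathfrak S_n$ acts on its indices by
$Z_{n,ap}(f)=Z_{n,a}(pf)$. Put $\cY_n=\sigma(Z_0,\dots,Z_n)$. We find the
conditional law of $Z_n$ given $\cY_{n-1}$, for $n\ge1$.

\emph{First step.} Let $(e_i)$ be an orthonormal basis of $H$. For
$S=\{i_1<\dots<i_n\}$ put $e_S=e_{i_1}\otimes\dots\otimes e_{i_n}$. We show
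that the vectors $Z_n(e_S)$ are conditionally independent given $\cY_{n-1}$.

Let $\xi$ be a bounded function of finitely many coordinates of $Z_n(e_S)$.
Let $\mathcal R$ be generated by $\cY_{n-1}$ and the $Z_n(e_{S'})$, $S'\ne S$.
It is generated by values of the $Y_j$ on basis tensors. Let $\mathcal R_0$ be
generated by finitely many of these values. Exchange each $e_i$, $i\notin S$,
that appears in them with a vector $e'_m$ that appears neither in them nor in
$\xi$. This rotation fixes $\xi$ and makes all the generators of
$\mathcal R_0$ measurable for $\cY_{n-1}$. Hence
\[
\|\E[\xi\mid\mathcal R_0]\|_2\le\|\E[\xi\mid\cY_{n-1}]\|_2 .
\]
Letting $\mathcal R_0$ increase to $\mathcal R$, we get
$\E[\xi\mid\mathcal R]=\E[\xi\mid\cY_{n-1}]$, as required.

\emph{Second step.} Put $\Xi=Z_n-\E[Z_n\mid\cY_{n-1}]$. For a frame
$(e_0,\dots,e_n)$, consider
\[
\eta_i=\Xi(e_i\otimes e_2\otimes\dots\otimes e_n),\qquad i=0,1.
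\]
They are conditionally independent by the first step. So are $\eta_0+\eta_1$
and $\eta_0-\eta_1$, by the same step for a basis that contains
$(e_0\pm e_1)/\sqrt2$. By the Kac--Bernstein theorem, two independent
variables with independent sum and difference are Gaussian with the same
variance. Applied to linear combinations of coordinates, it shows that
$\eta_0$ and $\eta_1$ are conditionally centered Gaussian with the same
covariance matrix $C$.

Any two frames of length $n$ are joined by such replacements, passing through
a third frame orthogonal to both. So $C$ does not depend on the frame. It is
therefore a $G$-invariant function of $(Z_0,\dots,Z_{n-1})$, and
$C_{ap,bp}=C_{a,b}$.

\emph{Third step.} Take $(W_{n,j})_j$ independent of $\cY_{n-1}$. The Cholesky
factor of $C$ gives finite linear combinations $\widetilde W_a$ of them with
conditional covariance $C_{a,b}\int ff'$. Put
\[
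\Xi'_a(f)=\frac1{\sqrt{n!}}\sum_{p\in\mathfrak S_n}\widetilde W_{ap^{-1}}(pf).
\]
Then $\Xi'_{ap}(f)=\Xi'_a(pf)$, and the vectors $\Xi'(e_S)$ are conditionally
independent and Gaussian with covariance $C$. Thus, for every basis, $\Xi$ and
$\Xi'$ have the same conditional law on the basis tensors without repeated
factors.

Finitely many elements of $H^{\otimes n}$ can be approximated by combinations
of such tensors in a common basis. Indeed, we may suppose that they involve
only $e_1,\dots,e_r$. Write $e_i=N^{-1/2}\sum_{m\le N}e_{i,m}$ with
$(e_{i,m})$ orthonormal. The terms with a repeated factor then have total norm
$O(N^{-1/2})$. By continuity, $\Xi$ and $\Xi'$ have the same conditional law.

Finally, represent $Z_0$ as a function of $\alpha$. Then construct
$Z_1,Z_2,\dots$ successively as $\E[Z_n\mid\cY_{n-1}]+\Xi'$. The conditional
expectation is an equivariant function of $(Z_0,\dots,Z_{n-1})$, and $C$ is an
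invariant one. So the construction is equivariant. Each $Y_j$ is a coordinate
of $Z_{d_j}$.
\end{proof}

\section{The canonical representation}\label{s6}

\subsection{Existence}

\begin{proposition}\label{factor}
Every countable exchangeable family with an ergodic law has the law of an
equivariant family on the basic noise. If it has no jumps, the points of the
noise are not needed.
\end{proposition}

\begin{proof}
By Lemma \ref{enum} and Proposition \ref{remove}, on an ergodic extension the
family is an equivariant function of different points $(\tau_v)_{v\in V}$ and
of a family $Y$ without jumps. If the family itself has no jumps, $V$ is
empty. The points are independent and uniform, and they are independent of $Y$
by Proposition \ref{rot}. By Proposition \ref{gauss}, the family has the law of
an equivariant function of $\alpha$ and the basic noise. This expresses its law
as a mixture, over $\alpha$, of invariant laws. By ergodicity almost all of
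them are equal to it, and we fix such a value of $\alpha$.
\end{proof}

\begin{lemma}\label{basis}
On the basic noise, $(I_\gamma)_{\gamma\in\cD_n}$ is an orthonormal basis of
$\cH_n$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be a frame and $e=e_1\otimes\dots\otimes e_n$. The variables
$W_{k,j}(e_{i_1}\otimes\dots\otimes e_{i_k})$ are independent and standard
Gaussian. For each $v$, the variables $e_i(\tau_v)$ are centered and
orthonormal. The $I_\gamma(e)$ are distinct products of these variables, in
which no Gaussian variable and no point is repeated. So they are orthonormal,
and Proposition \ref{hil} shows that the $I_\gamma$ are orthonormal in $\cH_n$.

Let $X\in\cH_n$ be orthogonal to all of them. The family $(I_\gamma)$ is stable
under permutations of the variables. By Proposition \ref{hil}, $X(f)$ is then
orthogonal to every $I_\gamma(f')$ of every order. Hence $X=0$.
\end{proof}

We can now state the main result.

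\begin{theorem}\label{main}
A process $X$ of dimension $d$ is exchangeable if and only if it has the same
law as
\begin{equation}\label{rep}
X_c(f)=\sum_{\sigma\in\Pi_d}\ \sum_{J\subset\{1,\dots,\#\sigma\}}\
\sum_{\gamma\in\cD_{\#J}}c_{\sigma,J,\gamma}\,I_\gamma(f_{\sigma,J}),
\end{equation}
where the random family $c$ is independent of the basic noise and
$\sum c_{\sigma,J,\gamma}^2<\infty$ a.s. Given $c$, the series converges in
$L^2(\Omega)$ for every $f\in L^2(\Lambda_d)$. The law of $X$ is ergodic if and
only if $c$ can be chosen nonrandom.
\end{theorem}

\begin{proof}
Let $c\in\ell^2$ be nonrandom. By Lemma \ref{basis} and Proposition \ref{hil}
the series converges, and
\begin{equation}\label{cont}
\E[X_c(f)^2]\le K\|c\|^2\int f^2\,d\Lambda_d ,
\end{equation}
with $K$ depending only on $d$. The process $X_c$ is equivariant on an ergodic
system, so its law is exchangeable and ergodic. Mixtures of these laws are
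exchangeable.

Conversely, let $X$ have an ergodic exchangeable law. Realize it on the basic
noise by Proposition \ref{factor}, apply the Hu--Meyer formula (\ref{hmf}), and
expand each $X^{\sigma,J}$ by Lemma \ref{basis}. This gives (\ref{rep}).

For a general law, note that by (\ref{cont}) the map from $c\in\ell^2$ to the
law of $X_c$ is continuous. Its image is the set of ergodic laws. By the
Jankov--von Neumann theorem (\cite{Kec}, Theorem 18.1) it has a universally
measurable right inverse. Applying this inverse to the ergodic decomposition of
the law of $X$ gives the random family $c$.
\end{proof}

\begin{remarks}
(1) No regularity was assumed. The theorem shows that every exchangeable
process extends to a measure on the Borel sets that is $\sigma$-additive in
probability. Its law is invariant under all the measure preserving
transformations of $\I$.

(2) The same proof represents a countable exchangeable family with a single
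basic noise and one family of coefficients for each member.
\end{remarks}

\subsection{Uniqueness}\label{s62}

Let $\cW$ be the Gaussian Hilbert space spanned by the variables $W_{k,j}(f)$.
Let $T$ be a contraction of $\cW$ that commutes with $G$, and let $\rho$ be a
bijection between two subsets of $\{1,2,\dots\}$. We define an operator
$\Gamma(T,\rho)$ on the $L^2$ space of the noise as a tensor product. On the
Gaussian factor it is the second quantization of $T$. On the other factor it
integrates out the $\tau_v$ with $v\notin\operatorname{dom}\rho$, and replaces
each remaining $\tau_v$ by $\tau_{\rho(v)}$.

These operators form a semigroup $\cS$ of contractions, closed under adjoints.
It is compact in the weak operator topology. Indeed, the matrix elements of
$\Gamma(T,\rho)$ between the variables $I_\gamma(h_1\otimes\dots\otimes h_n)$
are continuous for the weak convergence of $T$ and the pointwise convergence of
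the indicator of the graph of $\rho$.

A \emph{joining} is a $G$-invariant coupling of two copies of the basic noise.
Its operator is the conditional expectation from the first copy to the second.

\begin{lemma}\label{join}
The operator of an ergodic joining belongs to $\cS$.
\end{lemma}

\begin{proof}
Each point of one copy is a.s.\ equal to a point of the other copy, or a.s.\
different from all of them. This defines $\rho$. The Gaussian processes of both
copies form a family without jumps. By Proposition \ref{rot} this family is
independent of all the points. By Proposition \ref{factor} and Lemma
\ref{basis}, it can be realized in finite sums of Wiener chaoses of a single
Gaussian space.

A variable whose highest nonzero chaos has order $n\ge1$ satisfies
$\P(|\xi|>t)\ge\exp(-Kt^{2/n})$ for large $t$ (\cite{Jan}, Theorem 6.12). Each
of our variables is Gaussian, so it lies in the first chaos. The two copies
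are therefore jointly Gaussian, and $T$ is the orthogonal projection from one
Gaussian space to the other.
\end{proof}

Let $\cB$ be an invariant sub-$\sigma$-field of the noise. Consider the pairs
$(\cW',V')$, with $\cW'$ a closed invariant subspace of $\cW$, such that
$\cB\subset\sigma(\cW',(\tau_v)_{v\in V'})$. This inclusion says that the
conditional expectation $\Gamma(P_{\cW'},\mathrm{id}_{V'})$ fixes $L^2(\cB)$.
The pairs are closed under finite intersections, by alternating projections,
and under decreasing limits. So there is a smallest pair $(\cW_\cB,V_\cB)$,
which we call the \emph{support} of $\cB$. Let $e_\cB\in\cS$ be its conditional
expectation.

\begin{lemma}\label{supp}
If $U=\Gamma(T,\rho)$ preserves the norm of every element of $L^2(\cB)$, then
$T$ is isometric on $\cW_\cB$ and $V_\cB\subset\operatorname{dom}\rho$.
\end{lemma}

\begin{proof}
The operator $U^*U$ fixes $L^2(\cB)$. So does the limit of its powers, which is
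the conditional expectation for the pair
$(\ker(\mathrm{Id}-T^*T),\operatorname{dom}\rho)$. This pair therefore contains
the support.
\end{proof}

\begin{theorem}
Let $c,c'$ be nonrandom, and let $\cB,\cB'$ be the $\sigma$-fields generated by
$X_c,X_{c'}$. The two processes have the same law if and only if
$X_{c'}=\Gamma(T,\rho)X_c$ for an equivariant isometry $T$ of $\cW_\cB$ onto
$\cW_{\cB'}$ and a bijection $\rho$ of $V_\cB$ onto $V_{\cB'}$.
\end{theorem}

\begin{proof}
Such a change of variables preserves the law. Conversely, suppose that the laws
agree. Couple two noises so that $X_c$ on the first equals $X_{c'}$ on the
second, and so that they are conditionally independent given this common
process. Since the noise is ergodic, almost every ergodic component is a
joining in which the equality still holds. Let $U_0\in\cS$ be the operator of
one of them, and put $U=e_{\cB'}U_0e_\cB$. Then $U$ sends each bounded function
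of $X_c$ to the same function of $X_{c'}$, and $U^*$ does the reverse. Apply
Lemma \ref{supp} to $U$ and to $U^*$.
\end{proof}

\section{Special cases}\label{s7}

\subsection{Random sheets}

For $d=1$, formula (\ref{rep}) is (\ref{one}), once the bridges $W_{1,j}$ are
combined into a single one. In general, the continuous processes are those in
which the points are absent.

\begin{theorem}
An exchangeable process extends a.s.\ to a continuous field on $[0,1]^d$ if and
only if it has a representation (\ref{rep}) in which all the labels are
Gaussian.
\end{theorem}

\begin{proof}
If $X$ is continuous, so are almost all its ergodic components. They have no
jumps, and Proposition \ref{factor} realizes them without the points. The
coefficients of the diagrams that contain a point then vanish. Conclude as in
Theorem \ref{main}.

Conversely, condition on $c$. All the $X_c(f)$ lie in the Wiener chaoses of
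order at most $d$, where the $L^p$ norms are equivalent. By (\ref{cont}),
$\|X_t-X_s\|_p\le K|t-s|^{1/2}$ for every $p$, and Kolmogorov's criterion
applies.
\end{proof}

For example, let $\beta_j$ be independent Brownian bridges, and let $\theta_j$
be pinned Brownian sheets, independent of each other and of the bridges. The
jointly exchangeable sheets on the square are
\begin{align*}
X_{s,t}={}&a\,st+a'(s\wedge t)
+\sum_j\bigl(b_j\,t\beta_j(s)+b'_j\,s\beta_j(t)+b''_j\,\beta_j(s\wedge t)\bigr)\\
&+\sum_{i,j}c_{ij}\bigl(\beta_i(s)\beta_j(t)-\delta_{ij}(s\wedge t-st)\bigr)
+\sum_j\bigl(r_j\,\theta_j(s,t)+r'_j\,\theta_j(t,s)\bigr),
\end{align*}
with square summable coefficients that are independent of the $\beta_j$ and
$\theta_j$.

\subsection{Randomly permuted arrays}

Let $a_N$ be a real function on $\I_N^d$, where $\I_N=\{0,1/N,\dots,1-1/N\}$.
Let $\pi_N$ be a uniform permutation of $\I_N$, and put
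\[
X_N(f)=\sum_{x\in\I_N^d}a_N(x)\,f(\pi_Nx_1,\dots,\pi_Nx_d).
\]
These are the multiply indexed permutation statistics. For $f$ the indicator of
$[0,t)^d$ they include the $U$-statistics of a sample drawn without replacement.

\begin{proposition}
If $X_N$ converges in finite-dimensional distributions on the step functions,
along some sequence $N\to\infty$, then the limit has the form (\ref{rep}).
Every $X_c$ with nonrandom $c$ is such a limit.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{hyp} applies to $X_N(B)$ for large $N$. Together with
tightness, it bounds $\E[X_N(B)^2]$ for each box $B$. As in Lemma \ref{inv},
\[
\E[X_N\otimes X_N]=\sum_\pi c^N_\pi\lambda^N_\pi,
\]
where $\lambda^N_\pi$ is defined as $\lambda_\pi$ but from the uniform law on
$\I_N$. Since $\lambda^N_\pi\to\lambda_\pi$ on boxes, and the $\lambda_\pi$ are
linearly independent, the $c_\pi^N$ are bounded. So the discrete version of
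(\ref{bound}) holds for $p=2$, uniformly in $N$.

Given $g\in G_k$, choose a permutation $g_N$ of $\I_N$ such that $g_Nx$ and
$gx$ lie in the same cell of level $k$ for all but $O(1)$ values of $x$. For
$f$ of level $k$ we then have $X_N(f\circ g)-X_N(f\circ g_N)\to0$ in
$L^2(\Omega)$. The law of $X_N$ is invariant under $g_N$. Hence the limit is
exchangeable, and Theorem \ref{main} applies.

For the converse take $N=2^l$, and let $a_N$ be the array of the values of
$X_c(\omega)$ on the boxes of level $l$. By reverse martingale convergence and
ergodicity, the law of $X_N$ converges to that of $X_c$ for almost every
$\omega$.
\end{proof}

\subsection{Actions of the automorphism group of the interval}

Let $\Aut(\I,\lambda)$ be the group of measure preserving transformations of
$\I$, with the weak topology. The subgroup $G$ is dense in it \cite{Hal}. An
\emph{action} means here a continuous homomorphism into the automorphism group
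of a standard probability space, that is, a Boolean action in the sense of
\cite{GTW}. We use Neretin's classification \cite{Ner}: every continuous
unitary representation of $\Aut(\I,\lambda)$ on a separable Hilbert space is a
direct sum of subrepresentations of the spaces $L^2(\lambda^{\otimes n})$,
$n\ge0$.

\begin{theorem}
Up to isomorphism, the ergodic actions of $\Aut(\I,\lambda)$ are exactly the
following. Take a closed invariant subspace $\cW'\subset\cW$ and a set
$V\subset\{1,2,\dots\}$. Take a compact group $\mathbb K$ of pairs $(T,\rho)$,
where $T$ is an equivariant orthogonal transformation of $\cW'$ and $\rho$ is a
permutation of $V$. Form the product of the Gaussian action defined by $\cW'$
and the diagonal action on $\I^V$, and restrict it to the $\mathbb K$-invariant
events.
\end{theorem}

\begin{proof}
These actions are factors of the basic noise, so they are ergodic.

Consider an ergodic action on $(\Omega,\P)$. By density, its restriction to $G$
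is an ergodic system. By Neretin's theorem, the complex space $L^2(\Omega)$ is
spanned by the ranges of countably many bounded equivariant maps defined on
spaces $L^2(\lambda^{\otimes n})$. Their real and imaginary parts form an
equivariant family of processes that generates the $\sigma$-field. By
Proposition \ref{factor}, the system is isomorphic to an invariant
sub-$\sigma$-field $\cB$ of the basic noise. By continuity, the isomorphism is
equivariant for the whole group.

Put $e=e_\cB$, and let $\mathbb K$ be the set of $U\in e\cS e$ that fix
$L^2(\cB)$ pointwise. It is compact, and closed under products and adjoints. By
Lemma \ref{supp}, $U^*U=UU^*=e$ for $U\in\mathbb K$. Thus $\mathbb K$ is a
compact group of the stated kind, with $\cW'=\cW_\cB$ and $V=V_\cB$.

It remains to see that a $\mathbb K$-invariant function in the range of $e$ is
$\cB$-measurable. Decompose the conditionally independent joining over $\cB$
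into ergodic components. By Lemma \ref{join},
\[
\E[\,\cdot\mid\cB]=\int_{\cS}eUe\ \mu(dU)
\]
for some probability measure $\mu$. A vector of a Hilbert space that is fixed
by an average of contractions is fixed by almost all of them. By separability,
$eUe\in\mathbb K$ for $\mu$-almost every $U$. So every function fixed by
$\mathbb K$ is fixed by $\E[\,\cdot\mid\cB]$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Lemma \ref{inv}}

Fix $l$ with $2^l\ge n$. A box of level $l$ determines the partition
$\sigma\in\Pi_n$ that records which of its sides are equal. All partitions
occur, and they label the orbits of $G_l$ on these boxes. For a box $B_\sigma$
with partition $\sigma$,
\[
\lambda_\pi(B_\sigma)=2^{-l\#\pi}\,\one_{\{\pi\le\sigma\}}.
\]
By M\"obius inversion, the equations
$m(B_\sigma)=\sum_\pi c_\pi\lambda_\pi(B_\sigma)$ have the unique solution
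\[
c_\pi=2^{l\#\pi}\sum_{\sigma\le\pi}\mu(\sigma,\pi)\,m(B_\sigma),
\]
where $\mu$ is the M\"obius function of $\Pi_n$. By additivity, the solution at
level $l+1$ is also a solution at level $l$. So it does not depend on $l$. \qed

\subsection{Proof of Lemma \ref{hyp}}

Color each cell $I$ of level $l$ by the cell of level $k$ that contains
$g^{-1}I$. This is a uniform coloring of $N=2^l$ objects with $r=2^k$ colors and
prescribed class sizes. Expanding $x(gB)$ over the boxes of level $l$ shows that
$F$ is a linear combination of indicators that $d$ given objects receive $d$
given colors. We prove the inequalities for all such $F$, assuming only that
each class has at least $N/(2r)$ elements.

Let $L$ be the identity minus the average over all transpositions of two
objects. By Filmus, O'Donnell and Wu \cite{FOW}, the inverse of the
log-Sobolev constant of $L$ is at most a universal multiple of
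$N\sum_i\log(4N/N_i)$, where $N_i$ are the class sizes. Hence $e^{-tL}$ is a
contraction from $L^2$ to $L^p$ for $t=KN$, with $K$ depending on $r$ and $p$.

The space of the functions $F$ is a sum of equivariant images of the
permutation module on the $d$-tuples of objects. A given $d$-tuple is moved by
at most a fraction $2d/N$ of the transpositions. So the eigenvalues of $L$ on
this space are at most $4d/N$, and
\[
\|F\|_p\le\|e^{tL}F\|_2\le e^{4dK}\|F\|_2 .
\]
This is the first inequality. Used with exponent $2p$, it gives
$\E|F|^{2p}\le K(\E|F|^p)^2$. The second inequality now follows from the
Paley--Zygmund inequality. \qed

\end{document}
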